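\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Invariant tight contact 3-balls]{The space of invariant tight contact structures on a 3-ball is contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the real tight contact structures on the 3-ball with a prescribed germ along the boundary form a weakly contractible space. The boundary need not be convex, and the real structure may be replaced by any smooth action of a finite group or any orthogonal action of a compact group. We deduce the homotopy types of the space of real tight structures on the 3-sphere and of the real contactomorphism groups of the ball and the sphere. For the proofs, we cut the ball into freely permuted chambers and apply the theorem of Eliashberg and Mishachev to each chamber.
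\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation on $\C^2$ preserves the standard contact planes of $S^3$ and reverses their coorientation. \"Ozt\"urk and Salepci \cite{os} took this as the model for a real contact manifold. It is a special case of a contact manifold with a group of symmetries, and we treat the two notions together.

\begin{defi}
\begin{enumerate}
\item (\cite{os}) A {\em real structure} on an oriented 3-manifold is an orientation preserving involution $c$. A positive cooriented contact structure $\xi$ is {\em real} if $c_*\xi=-\xi$.
\item If a group $G$ acts on a 3-manifold, a contact structure is {\em $G$-invariant} if every element of $G$ preserves it as an unoriented plane field.
\end{enumerate}
\end{defi}

Two examples will be used throughout:\\
(i) $\R^3$ and its unit ball $B^3$, with $\xi_{std}$ the kernel of $\alpha_{std}=dz+xdy-ydx$ and with the real structure $c(x,y,z)=(x,-y,-z)$. The structure $\xi_{std}$ is also invariant under the group $C_\infty$ of all rotations about the $z$-axis. We write $C_n\subset C_\infty$ for the subgroup of order $n$, and $D_n$ for the group generated by $C_n$ and $c$ ($1\leq n\leq\infty$). The real case is that of $D_1=\{1,c\}$.\\
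(ii) The unit sphere $S^3\subset\C^2_{(w_1,w_2)}$ with its standard contact structure. Here $c$ acts by conjugation and $C_\infty$ rotates $w_2$.\\

Let us recall what is known. In the absence of symmetry, Eliashberg \cite{el1} proved that a tight contact structure on $B^3$ is determined up to isotopy by its germ along the boundary. He also announced that the space of such structures is contractible, and this was proved by Eliashberg and Mishachev \cite{em}. Fern\'andez, Mart\'{\i}nez-Aguinaga and Presas \cite{fmp} went on from there to handlebodies and other manifolds.

In the real setting the earlier results concern isotopy classes. The main theorem of \cite{os} says that the space of real tight structures on $B^3$ with convex boundary is connected. Onaran and \"Ozt\"urk \cite{oo} proved uniqueness for $S^3$ and $\R P^3$, and Torresani \cite{to} did so for $\R^3$. We determine the whole homotopy type, and we allow any group and any boundary germ:

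\begin{theorem}\label{main}
Let $G$ be a finite group acting smoothly on $B^3$, or a closed subgroup of $O(3)$. Let $\xi$ be a $G$-invariant tight contact structure on $B^3$. Then the space of $G$-invariant tight contact structures on $B^3$ which coincide with $\xi$ near $\partial B^3$ is weakly contractible.
\end{theorem}

In particular we can identify the space considered in \cite{os}, where the boundary germ is allowed to vary.

\begin{coro}\label{realball}
(a) The space of real tight contact structures on $(B^3,c)$ with convex boundary is weakly homotopy equivalent to a circle.\\
(b) For every real tight contact structure on $(B^3,c)$, the group of contactomorphisms which commute with $c$ and are the identity near the boundary is weakly contractible.
\end{coro}

\begin{coro}\label{sphere}
(a) Let $G\subset SO(4)$ be a closed subgroup fixing a point $o\in S^3$. Then $\xi\mapsto\xi_o$ is a weak homotopy equivalence from the space of positive $G$-invariant tight contact structures on $S^3$ to the space of $G$-invariant planes in $T_oS^3$.\\
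(b) The space of real tight contact structures on $(S^3,c)$ is weakly homotopy equivalent to a circle. The inclusion of $O(2)\subset U(2)$ in the group of coorientation preserving contactomorphisms of the standard $S^3$ commuting with $c$ is a weak homotopy equivalence.
\end{coro}

\begin{remark}
It is stated in \cite{to} that the equivariant isotopy classes of real tight structures on $S^3$, and on $B^3$ relative to the boundary, form $\Z$-torsors. The results above contradict these two statements and agree with \cite{os,oo}. Our proofs do not use the classification theorems of any of these three papers. Actions on $S^3$ without a fixed point are not covered here.
\end{remark}

To prove Theorem~\ref{main}, we make a family of contact structures standard near the boundary and near the rotation axes, and we cut the rest along walls into freely permuted balls. By \cite{em}, all the homotopical information then lies in the germs along the walls. We show that each germ which occurs is also the germ of a structure that is standard outside thin wedges around the walls. The wedges are again freely permuted balls, so \cite{em} applies a second time. In this way characteristic foliations need only be simplified for one contact structure at a time. The idea of removing a standard neighborhood of the axis comes from \cite{os}, and the idea of combining \cite{em} with a microfibration argument comes from \cite{fmp}.

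Section~2 contains the equivariant neighborhood theorems that we need. In Section~3 we put a contact structure in standard form near an invariant sphere. Section~4 treats invariant tight structures on $\R^3$ which are standard at infinity, and contains the proofs of the results above.

In what follows, a {\em family} is a continuous map, for the $C^\infty$ topology, from a compact polyhedron. If its members are prescribed near a closed set or outside a compact set, then one neighborhood or one compact set must serve for the whole family. {\em Contractible} always means weakly contractible: the space is nonempty and every family over a sphere extends over the ball. Let $\epsilon:D_\infty\to\{\pm1\}$ be the character with kernel $C_\infty$. For $G\subset D_\infty$, a 1-form $\alpha$ on a $G$-manifold is {\em compatible} if $g^*\alpha=\epsilon(g)\alpha$ for all $g\in G$. For example, $\alpha_{std}$ is compatible.

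\section{Equivariant contact neighborhood theorems}

In this section a closed subgroup $G\subset D_\infty$ acts on a 3-manifold $M$. Recall the proof of Gray stability \cite[Theorem~2.2.2]{ge}. A path $\alpha_\tau$ of contact forms determines a unique vector field $X_\tau\in\ker\alpha_\tau$ such that
\begin{equation}\label{moser}
\iota_{X_\tau}d\alpha_\tau=-\dot\alpha_\tau \quad\mbox{on } \ker\alpha_\tau,
\end{equation}
and the flow of $X_\tau$ carries $\ker\alpha_0$ to $\ker\alpha_\tau$. If the forms are compatible then $X_\tau$ is invariant. It depends continuously on parameters and vanishes wherever $\dot\alpha_\tau$ does. Since the contact condition is open, continuous homotopies can be replaced by smooth ones. In particular, {\em a compactly supported homotopy of contact forms preserves tightness}. We will use this without further mention.

\begin{lemma}\label{nbhd}
Let $Z\subset M$ be a closed invariant set and $\alpha_p$ a family of positive compatible contact forms. Let $\alpha'$ be a positive compatible contact form defined near $Z$, which agrees with every $\alpha_p$ outside an invariant compact set $C$. Suppose that one of the following holds:\\
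(i) at each point of $Z$, the form $\alpha_p$ is a positive multiple of $\alpha'$;\\
(ii) $Z$ is a surface on which $\alpha_p$ and $\alpha'$ induce the same nonsingular oriented characteristic foliation.\\
Then there is a homotopy of the family through compatible contact forms, supported in a small neighborhood of $Z\cap C$, after which $\alpha_p=\alpha'$ near $Z$.
\end{lemma}

\noindent {\it Proof:} Multiplying by positive invariant functions, we arrange that $\alpha_p=\alpha'$ on $TM|_Z$ in case (i) and on $TZ$ in case (ii). Put $\alpha_\tau=(1-\tau)\alpha_p+\tau\alpha'$. We claim that along $Z$ the form $\alpha_\tau\wedge d\alpha_\tau$ is affine in $\tau$. This is clear in case (i). In case (ii) write a form near $Z=\{t=0\}$ as $\beta_t+u_tdt$. Its contact volume along $Z$ is $(u_0d\beta_0+\beta_0\wedge(du_0-\partial_t\beta_t))\wedge dt$, and $\beta_0$ is fixed along our path.

Thus $\alpha_\tau$ is contact near $Z$. In case (i) the solution of (\ref{moser}) vanishes on $Z$. In case (ii) we evaluate (\ref{moser}) on a vector directing the characteristic foliation and find that $X_\tau$ is parallel to that vector. In both cases the flow preserves $Z$, so it is defined near $Z$ up to time 1. Cut off $X_\tau$ by an invariant function, push $\alpha_p$ forward by the flow, and rescale once more. \hfill $\Box$ \\

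Now let $G$ be finite. By a {\em real curve} we mean an embedded line or circle $L$ which is fixed pointwise by an involution $c'\in G$ with $\epsilon(c')=-1$, and is disjoint from $g(L)$ for $g\neq 1,c'$. A compatible contact form vanishes on $TL$, so it gives a nowhere zero section of the conormal bundle of $L$. If two such forms agree outside a compact part of $L$, we denote by $\tw_L(\alpha,\alpha')\in\Z$ the winding number of the first section relative to the second. Its sign depends on the orientation of $M$ but not on an orientation of $L$.

\begin{lemma}\label{untwist}
If $\tw_L(\alpha,\alpha')=0$, there is an equivariant isotopy of $M$, supported near a compact subset of $G\cdot L$, after which $\alpha$ is a positive multiple of $\alpha'$ at every point of $G\cdot L$. If $L$ is a line, the same holds for families of forms $\alpha$.
\end{lemma}

\noindent {\it Proof:} Take a tubular neighborhood $L\times D^2$ on which $c'(q,w)=(q,-w)$. The angle between the two sections lifts to a compactly supported function $a:L\to\R$. On a line this lift is unique, hence continuous in parameters. The isotopy is $(q,w)\mapsto(q,e^{i\tau a(q)\rho(|w|)}w)$, where $\rho$ has small support and equals 1 near 0. We transport it to the translates of $L$ by $G$. \hfill $\Box$ \\

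\section{Invariant convex spheres}

We orient characteristic foliations so that positive elliptic points are sources and negative ones are sinks. We call a foliation {\em generic} if its singular points are nondegenerate and no leaf runs from a saddle to a saddle. We will use the following classical facts; see also \cite[Sections~4.6 and 4.8]{ge}.

\begin{enumerate}
\item[(F1)] A Legendrian unknot in a tight contact manifold has $\tb\leq-1$ \cite{el1}. In particular the characteristic foliation of a sphere has no closed leaf.
\item[(F2)] A convex sphere in a tight contact manifold has connected dividing set \cite{gi2}. In such a manifold a sphere with generic foliation is convex \cite{gi1}. Its positive region retracts onto the graph $T_+$ whose vertices are the sources and whose edges are the pairs of stable separatrices of the positive saddles. Hence $T_+$ is a tree. So is the graph $T_-$ formed by the sinks and the unstable separatrices of the negative saddles.
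\item[(F3)] (Elimination Lemma \cite{gi1}) An elliptic point and a saddle of the same sign which are joined by a separatrix can be removed, without creating new singular points, by an isotopy supported in any neighborhood of the closure of that separatrix.
\end{enumerate}

In this section $G$ is $C_n$ or $D_n$, $1\leq n\leq\infty$, and $S^2=\partial B^3$. The invariant contact vector field $X_{std}=x\partial_x+y\partial_y+2z\partial_z$ is transverse to $S^2$. We have $\alpha_{std}(X_{std})=2z$, so the positive region is the upper hemisphere. The next statement is a form of Giroux's flexibility theorem; a real version without parameters is in \cite{os}.

\begin{prop}\label{flex}
Let $\alpha_p$ be a family of positive compatible contact forms on $B^3$. Let $X_p$ be a family of invariant contact vector fields pointing outwards along $S^2$, such that $\alpha_p(X_p)$ has the sign of $z$ on $S^2$. Then there are equivariant embeddings $e_{p,\tau}:B^3\to B^3$, $\tau\in[0,1]$, equal to the identity outside a given collar of $S^2$, such that: (i) $e_{p,0}=\id$; (ii) each $e_{p,\tau}(S^2)$ is convex for $\ker\alpha_p$; (iii) $e_{p,1}^*\alpha_p$ is a positive multiple of $\alpha_{std}$ near $S^2$.
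\end{prop}

\noindent {\it Proof:} Cut off the Hamiltonian of $X_p$ so that $X_p$ is supported in the collar. Its flow gives an equivariant embedding $\kappa_p$ of $S^2\times(-\infty,0]$, on which the contact structure is $\ker(\beta_p+u_pdt)$ with $\beta_p$ and $u_p$ independent of $t$. In the same way $X_{std}$ gives $\kappa$ and $\ker(\beta+udt)$ for $\xi_{std}$. By the contact condition, $u_p$ and $u$ vanish to first order on the equator. After rescaling we may therefore assume $u_p=u$.

For fixed $u$ the contact condition $ud\beta+\beta\wedge du>0$ is convex in $\beta$. Apply (\ref{moser}) to the segment from $\beta+udt$ to $\beta_p+udt$. We get an equivariant isotopy $\Psi_{p,\tau}$ of $S^2\times\R$ commuting with translations. After composing it with the translation by $-\tau T$ for a large $T$, we may assume that it maps $S^2\times(-\infty,0]$ into itself. The spheres $\Psi_{p,\tau}(S^2\times 0)$ are transverse to $\partial_t$, hence convex.

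By uniqueness of equivariant collars, we can isotope $\id$, keeping $S^2$ fixed, until it equals $\kappa_p\kappa^{-1}$ near $S^2$. We continue with the isotopy $\kappa_p\Psi_{p,\tau}\kappa_p^{-1}$, whose generating vector field we cut off for $t\ll0$. \hfill $\Box$ \\

\begin{prop}\label{collar}
Let $\alpha$ be a positive compatible tight contact form on $B^3$, and let $C$ be a compact subset of the interior. There is an equivariant embedding $e:B^3\to B^3$ whose image contains $C$ in its interior and for which $e^*(\ker\alpha)=\xi_{std}$ near $S^2$.
\end{prop}

\noindent {\it Proof:} Take a round sphere $S$ centered at the origin, lying in the interior and enclosing $C$. We first make its foliation generic.

If $G$ is infinite this holds already. Indeed, a circle of latitude tangent to $\ker\alpha$ at one point would be Legendrian with $\tb=0$. So the poles are the only singular points. The linearization at a pole commutes with rotations and has nonzero trace, hence is nondegenerate.

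If $G$ is finite we perturb $\alpha$ among compatible forms, which by (\ref{moser}) amounts to a small equivariant isotopy of $S$. A point of $S$ fixed by an element with $\epsilon=-1$ is regular, because the contact plane there contains the axis. The only other points which can have nontrivial stabilizer are the poles. They become nondegenerate when we add, near them, suitable small multiples of $xdx+ydy$. Elsewhere ordinary transversality applies.

The stabilizer of a saddle connection $\gamma$ is either trivial, or generated by an involution which reverses $\gamma$ and fixes one point $q\in\gamma$. Perturb equivariantly near the orbit of a point of $\gamma$ with trivial stabilizer. In the first case $\gamma$ meets this orbit once, and it breaks as usual. In the second case the two separatrices come to meet a symmetric transversal through $q$ at opposite points different from $q$, so $\gamma$ breaks again. The Baire argument of the Kupka--Smale theorem now removes all saddle connections.

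By (F2), $S$ is convex. Averaging gives an invariant outward contact vector field $X$. Its dividing set is a circle $\Gamma$. The two discs bounded by $\Gamma$ are preserved by the elements with $\epsilon=1$ and exchanged by the others. We claim that $\Gamma$ is equivariantly isotopic to the equator. This is clear if $G$ is trivial or infinite. If $G=C_n$ with $n\geq2$, each disc contains a pole, so $\Gamma/G$ is a circle separating the two cone points of $S/G$. If $G=D_n$, the fixed points of all elements with $\epsilon=-1$ lie on $\Gamma$. Then $\Gamma/G$ is an arc joining the two corresponding cone points in a sphere with at most three cone points. Such a circle or arc is unique up to isotopy. We may take the isotopy to be a rotation near the cone points, after straightening $\Gamma$ there, and then it lifts smoothly. This proves the claim.

Hence the ball bounded by $S$ has an equivariant parametrization in which $\alpha$ or $-\alpha$ satisfies the hypothesis of Proposition~\ref{flex}. Apply that proposition with a collar disjoint from $C$. \hfill $\Box$ \\

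\section{The space of invariant tight contact structures on $\R^3$}

Let $G$ be $C_n$ or $D_n$, $1\leq n\leq\infty$. We denote by $\A$ the space of compatible tight contact forms on $\R^3$ which equal $\alpha_{std}$ outside a compact set. For an invariant open set $V$, let $\A(V)\subset\A$ consist of the forms which equal $\alpha_{std}$ outside a compact subset of $V$. This section is devoted to the following theorem.

\begin{theorem}\label{R3}
The space $\A$ is contractible.
\end{theorem}

For trivial $G$ this is the theorem of Eliashberg and Mishachev \cite[Theorem~1.1]{em}, which we take as known. Every tight contact structure on $\R^3$ is diffeomorphic to the standard one \cite{el2}, so their theorem can be stated as follows.

\begin{enumerate}
\item[(F4)] Let $\alpha$ be a tight contact form on a manifold diffeomorphic to $\R^3$. The tight contact forms equal to $\alpha$ outside a compact set form a contractible space.
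\end{enumerate}

We first deduce the results of the Introduction from Theorem~\ref{R3}.\\

\noindent {\it Proof of Theorem~\ref{main}:} A smooth action of a finite group on $B^3$ is conjugate to an orthogonal one. Indeed, it is so on the boundary sphere, so we can attach an orthogonal ball and get an action on $S^3$ with a fixed point. Every smooth finite group action on $S^3$ is conjugate to an orthogonal one \cite[Theorem~E]{dl}, and an invariant tubular neighborhood of the fixed point is unique up to equivariant isotopy.

So let $G\subset O(3)$. We may assume that $\xi$ is positive. The group preserves the orientation and the plane $\xi_0$ at the origin. After a rotation, $\xi_0$ is horizontal and $G$ is $C_n$ or $D_n$. Averaging $\epsilon(g)g^*\alpha$ over $G$, for a form $\alpha$ defining $\xi$, gives a compatible form defining $\xi$.

Let $\xi_p$ be a family over a sphere, equal to $\xi$ outside a compact subset $C$ of the interior. Take $e$ from Proposition~\ref{collar}. Then $e^*\xi_p$ is defined by a family of compatible forms $\alpha_p$ equal to $\alpha_{std}$ near $S^2$. Extend them to $\R^3$ by $\alpha_{std}$. They remain tight, since the contact flow of $-X_{std}$, cut off inside the standard collar, moves any compact set into $B^3$. By Theorem~\ref{R3} the family contracts in $\A$.

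Let $\delta_\tau(x,y,z)=(\tau x,\tau y,\tau^2z)$ for $0<\tau\leq1$. The operation $\alpha\mapsto\tau^2(\delta_\tau)_*\alpha$ deforms the family $\alpha_p$ within $\A(\operatorname{int}B^3)$. For small $\tau$ it takes the whole contraction into $\A(\operatorname{int}B^3)$. So the family contracts there. Push this contraction forward by $e$ and extend it by $\xi$. \hfill $\Box$ \\

\noindent {\it Proof of Corollary~\ref{realball}:} (a) Let $\mathcal{C}$ be the space in question and put $q=(1,0,0)$. The cooriented contact plane at $q$ contains the $x$-axis. Rotations about this axis therefore identify $\mathcal{C}$ with $S^1\times\mathcal{C}_0$, where $\mathcal{C}_0$ consists of the structures whose cooriented plane at $q$ is standard. It suffices to contract in $\mathcal{C}$ a given family $\xi_p$ in $\mathcal{C}_0$.

Outward transversality is an open convex condition on contact Hamiltonians, so we can choose a family of invariant outward contact vector fields. The dividing sets $\Gamma_p$ are invariant circles through $\pm q$. The characteristic foliation has a fixed direction at $q$, and it crosses $\Gamma_p$ from the positive to the negative side. Hence a rotation near $q$ through a unique angle in $(-\pi,\pi)$ makes $\Gamma_p$ tangent to the equator, with the positive side above. Next rotate near $-q$ so as to cancel the total angle through which a half of $\Gamma_p$ winds about the $x$-axis, and straighten $\Gamma_p$ near $\pm q$.

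Outside small discs around the cone points, the quotients $\Gamma_p/c$ are now arcs in an annulus, homotopic relative to their ends to the image of the equator. The space of such arcs is contractible \cite{gr}. So a family of equivariant isotopies of $B^3$ takes the positive regions to the upper hemisphere. Proposition~\ref{flex} makes the family standard near $S^2$, and Theorem~\ref{main} contracts it.

(b) Let $\mathcal{D}$ be the group of diffeomorphisms of $B^3$ which commute with $c$ and are the identity near $S^2$. By Gray stability, $\phi\mapsto\phi_*\xi$ is a Serre fibration from $\mathcal{D}$ to the space of Theorem~\ref{main}. Its fiber is the group in question, so it suffices to show that $\mathcal{D}$ is contractible.

Identify the interior of $B^3$ equivariantly with $\R^3$. A family in $\mathcal{D}$ can be deformed to fix the $x$-axis pointwise, since the compactly supported diffeomorphisms of a line form a convex set. The normal derivative of $\phi$ is then a compactly supported map $\R\to GL_2^+(\R)$. It has degree zero, by Proposition~\ref{notwist} below applied to $\phi^*\alpha_{std}$. The maps of degree zero form a contractible space, so the family can be made the identity near the axis. It then descends to a family of compactly supported diffeomorphisms of $(\R^3\setminus\mbox{axis})/c\cong S^1\times\R^2$. These form a contractible group \cite[Appendix]{ha}, and the contraction lifts. \hfill $\Box$ \\

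\noindent {\it Proof of Corollary~\ref{sphere}:} (a) The space of invariant planes is $\R P^2$ if $G$ is trivial, the union of a point and a circle if $|G|=2$, and finite or empty otherwise. The identity component of the centralizer of $G$ in $SO(3)$ is transitive on each component. Hence $\xi\mapsto\xi_o$ is locally trivial, and we need only contract its fibers. After a rotation, $G$ acts as in example (ii), $o=(1,0)$, and the given plane is the standard one. Lemma~\ref{nbhd}(i) makes a family in this fiber standard near $o$, without changing the plane at $o$. Now apply Theorem~\ref{main} to the complement of a small round ball about $o$.

(b) The real structures correspond to the circle of cooriented planes containing the real axis, so the first claim follows from (a). Let $\mathcal{Z}$ be the centralizer of $c$ in $SO(4)$. It acts simply transitively on the positive orthonormal frames which are based on the real circle and have first vector tangent to it. Since $\mathcal{D}$ is contractible, the inclusion of $\mathcal{Z}$ in the group of orientation preserving diffeomorphisms commuting with $c$ is a weak equivalence. The $\mathcal{Z}$-orbit of the standard structure is $\mathcal{Z}/O(2)$, and evaluation at $o$ maps it homeomorphically onto the circle above. The second claim follows by comparing the fibration $\mathcal{Z}\to\mathcal{Z}/O(2)$ with the one given by Gray stability. \hfill $\Box$ \\

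The rest of the paper is the proof of Theorem~\ref{R3}. Until its last step, $G$ is finite and nontrivial.

\subsection{Walls, chambers and wedges}

Let $\Sigma$ be the union of the rotation axes of $G$, and put $W=\R^3\setminus\Sigma$. We use coordinates $(\zeta,\theta,s)$ in which
$$W=\Omega\times J,\qquad \alpha_{std}=d\zeta+s\,d\theta,$$
where $\Omega$ is a surface with coordinates $(\zeta,\theta)$ and $J$ is an interval. We also single out some lines in $\Omega$, called {\em slits}.

\noindent (1) $G=D_1$. Put $(\zeta,\theta,s)=(z-xy,y,2x)$. Then $\Omega=\R^2\setminus\{0\}$ and $J=\R$. The slits are the two rays $\theta=0$, $\pm\zeta>0$.\\
(2) $G=C_n$, $n\geq2$. Put $\zeta=z$ and $x+iy=\sqrt{s}\,e^{i\theta}$. Then $\Omega$ is a cylinder and $J=(0,\infty)$. The slits are the $n$ lines $\theta\in\frac{2\pi}{n}\Z$.\\
(3) $G=D_n$, $n\geq2$. The coordinates are those of (2), and $\Omega$ is the cylinder without the $2n$ points $\zeta=0$, $\theta\in\frac{\pi}{n}\Z$. The slits are the $4n$ rays $\theta\in\frac{\pi}{n}\Z$, $\pm\zeta>0$.

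For a slit $\ell=I\times\{\theta_0\}$, we call $H=\ell\times J$ a {\em wall} and $I\times(\theta_0-\delta,\theta_0+\delta)\times J$ its {\em wedge}. Here $\delta$ is so small that the wedges are disjoint. Let $Y$ be the union of the walls and $U$ the union of the wedges. The components of $W\setminus Y$ are the {\em chambers}. The walls, the wedges and the chambers are each permuted freely by $G$. The standard characteristic foliation of a wall consists of the lines $\zeta=\mbox{const}$.

\begin{lemma}\label{free}
The space $\A(U)$ is contractible. If $V$ is $U$ or $W$ and $\alpha\in\A(V)$, then the forms in $\A(V)$ which equal $\alpha$ near $Y$ also form a contractible space.
\end{lemma}

\noindent {\it Proof:} In each case we consider the elements of $\A$ which equal a given one outside a compact subset of $O$, where $O=U$ or $O=V\setminus Y$. The components of $O$ are diffeomorphic to $\R^3$ and are permuted freely. Restriction to one component in each orbit embeds our space in a finite product of spaces as in (F4). Conversely, a point of this product extends to a unique compatible contact form. This form is tight, because the product is connected. \hfill $\Box$ \\

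We call a map {\em rectangular} if it is locally of the form $(\zeta,\theta)\mapsto(k(\zeta),f(\theta))$ with $k',f'>0$. Such a map lifts to
\begin{equation}\label{rect}
(\zeta,\theta,s)\mapsto\big(k(\zeta),\,f(\theta),\,s\,k'(\zeta)/f'(\theta)\big),
\end{equation}
which pulls $d\zeta+sd\theta$ back to $k'(\zeta)(d\zeta+sd\theta)$. Take $k=\id$, and let $f:(\theta_0-\delta,\theta_0+\delta)\to\R$ be a diffeomorphism equal to $\theta-\theta_0$ near $\theta_0$. This identifies the wedge of $H$ with the whole of $(H\times\R_\theta,\,d\zeta+sd\theta)$. We fix this identification.

We will also regard $\R^3$ as an open hemisphere of $S^3$, by means of
$$(w_1,w_2)=(1+iz,\;x+iy)\big/\sqrt{1+x^2+y^2+z^2}.$$
This is an equivariant contact embedding for the standard structures. Each $\alpha\in\A$ thus gives an invariant contact structure on $S^3$. It is tight, since by (F4) it is homotopic to the standard one. The $x$-axis lies on the real circle of $S^3$, and the $z$-axis lies on the circle $K=\{w_2=0\}$.

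\subsection{Non-existence results for twisting and for singular points}

The following fact is a key step of \cite{os}, where it comes from a study of real tight solid tori. We give a direct proof.

\begin{prop}\label{notwist}
If $G=D_1$ and $\alpha\in\A$, then $\tw(\alpha,\alpha_{std})=0$ along the $x$-axis.
\end{prop}

\noindent {\it Proof:} Let $L\subset S^3$ be the real circle. It has $\tb=-1$ for the standard structure, and by (F1) it has $\tb=-k$, $k\geq1$, for the structure given by $\alpha$. We must show that $k=1$.

The sphere $S=\{\operatorname{Im}w_2=0\}$ is invariant, and $c$ acts on it as the reflection in $L$. Choose positive coordinates $(\varphi,u,v)$ near $L$, with $\varphi\in\R/2\pi\Z$, such that $S=\{v=0\}$ and $c(\varphi,u,v)=(\varphi,-u,-v)$. The form
$$\beta=\cos(k\varphi)\,du-\sin(k\varphi)\,dv+u\sin(k\varphi)\,d\varphi$$
is compatible and satisfies $\beta\wedge d\beta=(k+\sin^2k\varphi)\,d\varphi\wedge du\wedge dv$ along $L$. It also gives $\tb(L)=-k$. By Lemmas~\ref{untwist} and~\ref{nbhd}, we may assume that the contact structure is $\ker\beta$ near $L$.

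Near $L$ the foliation of $S$ is then directed by $\cos(k\varphi)\partial_\varphi-u\sin(k\varphi)\partial_u$. So $L$ consists of $k$ sources, $k$ sinks and leaves joining them. Perturb the form away from $L$ to make the foliation generic on one hemisphere of $S$, and perturb it symmetrically on the other. No leaf crosses $L$, so the foliation of $S$ is generic.

Since $c$ reverses both the orientation of $S$ and the coorientation of the contact structure, it preserves the oriented foliation. Hence it preserves the tree $T_+$, which meets $L$ exactly in the $k$ sources. If $k\geq2$, the unique arc of $T_+$ between two of these sources is invariant and has fixed end points. It is therefore fixed pointwise and lies in $L$, a contradiction. \hfill $\Box$ \\

In the next proof, the cancellations follow Eliashberg \cite{el1}. The last step is related to the fact that a cyclic cover branched along a stabilized transverse knot is overtwisted \cite{hkp}.

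\begin{prop}\label{nosing}
Every $\alpha\in\A(W)$ is homotopic in $\A(W)$ to a form whose characteristic foliation on the walls has no singular point.
\end{prop}

\noindent {\it Proof:} On each wall the foliation is standard outside a compact rectangle, and a leaf which leaves the rectangle does not come back. Any modification supported near a compact subset of a wall can be extended equivariantly. Among the forms homotopic to $\alpha$ with generic foliation on the walls, choose one with the least number of singular points. By (F3):
\begin{itemize}
\item[$(*)$] no separatrix in a wall joins an elliptic point to a saddle of the same sign.
\end{itemize}

Suppose that $G=D_1$. Both walls lie in the sphere $\{\operatorname{Im}w_2=0\}$. Outside the rectangles its foliation has one source and one sink, and leaves entering or leaving a rectangle come directly from this source or go directly to this sink. So the foliation is generic. If a wall contained a singular point, then $T_+$ or $T_-$ would have an edge. The two ends of this edge are distinct, so one of them lies in a wall. This contradicts $(*)$.

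Now let $n\geq2$, and let $g$ generate $C_n$. A given wall lies in a disc $D=\{\arg w_2=\theta_0\}\cup K$. Outside the rectangles, the leaves of $D$ run radially from a source, the center of $D$, to $\partial D=K$. We smooth $D\cup g(D)$ as follows. Near $K$ the contact structure is $\ker(d\psi+\sigma d\theta)$, where $\psi=\arg w_1$ and $(\sqrt\sigma,\theta)$ are the polar coordinates of $w_2/|w_1|$. There $D\cup g(D)$ is the product of $K$ with two radii. Replace the radii by a smooth embedded arc $\gamma$ with $\int_\gamma\sigma d\theta=0$; it suffices to round the corner and to compensate for the area by a small bump.

We get a sphere $S$, which we orient like $D$. Its leaves cross the annulus $K\times\gamma$ from $D$ to $g(D)$, and their holonomy in the coordinate $\psi$ is the identity. The foliation on $g(D)$ is a copy of that on $D$, with directions and signs reversed. By a non-equivariant perturbation on the annulus we can replace the holonomy by any diffeomorphism close to the identity. A generic choice makes the foliation of $S$ generic, so that (F2) applies.

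Suppose that $D$ contains a sink. The center of $g(D)$ is another vertex of $T_-$, so this sink is joined to a negative saddle. The saddle lies in $D$, since no leaf passes from $g(D)$ to $D$. This contradicts $(*)$. Similarly, a positive saddle in $D$ would be joined to two distinct sources in $D$. One of them is not the center, which again contradicts $(*)$. So $D$ contains only sources and negative saddles.

Suppose that there is a saddle. The unstable separatrices of each saddle form a chord of $D$ with ends on $K$, and these chords are disjoint. Choose a saddle $h$ whose chord cuts off an arc $(a,b)\subset K$ containing no end of a chord. Every leaf arriving in $(a,b)$ comes from a source. Since the basins of the sources are open, all these leaves come from the same source $e$. The stable separatrices of the positive saddle $g(h)$ enter $g(D)$ at $a$ and $b$. Choose the generic holonomy so that both of them, followed backwards, reach $D$ inside $(a,b)$. Then both come from $e$, and $T_+$ contains a loop. This contradicts (F2).

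Thus $D$ contains only sources. By the Poincar\'e--Hopf theorem the center is the only one. \hfill $\Box$ \\

\subsection{Existence results for forms supported in the wedges}

\begin{prop}\label{connected}
The space $\A(W)$ is connected.
\end{prop}

\noindent {\it Proof:} Let $\alpha$ be as in the conclusion of Proposition~\ref{nosing}, and let $H=I\times J$ be a wall. By the Poincar\'e--Bendixson theorem every leaf goes from one end of $J$ to the other. The holonomy from small to large $s$ is a compactly supported diffeomorphism $h$ of $I$.

Let $h_\tau$ be an isotopy from $\id$ to $h$, generated by compactly supported vector fields $k_\tau(\zeta)\partial_\zeta$. Let $\chi(s)$ be $0$ for $s\leq1$ and $1$ for $s\geq2$. On $(H\times\R,d\zeta+sd\theta)$ the Hamiltonian $\chi k_\tau$ has the complete contact vector field
$$(\chi-s\chi')k_\tau\,\partial_\zeta+s\chi k_\tau'\,\partial_s+\chi'k_\tau\,\partial_\theta .$$
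Its time-one map $\Phi$ commutes with translations in $\theta$. It is the identity for $s\leq1$ and for $\zeta$ outside a compact interval. For large $s$ it is $(\zeta,\theta,s)\mapsto(h(\zeta),\theta,h'(\zeta)s)$. Hence $\Phi(H)$ is the graph of a compactly supported function on $H$, and its characteristic foliation is nonsingular with holonomy $h$.

Two nonsingular foliations of $H$ which are standard outside a compact set and have the same holonomy differ by a compactly supported diffeomorphism, as one sees by parametrizing their leaves. Such a diffeomorphism is isotopic to the identity with compact support \cite{sm}. So there is a compactly supported diffeomorphism $\psi$ of $H\times\R$, with $\psi(H)=\Phi(H)$, such that $\psi^*\alpha_{std}$ and $\alpha$ induce the same foliation on $H$.

Do this in the wedge of one wall from each orbit and extend by $G$. We get $\alpha'\in\A(U)$ inducing the same foliation on $Y$ as $\alpha$. By Lemma~\ref{nbhd}(ii), applied in $W$, we may assume $\alpha=\alpha'$ near $Y$. Lemma~\ref{free} now connects $\alpha$ to $\alpha'$ and $\alpha'$ to $\alpha_{std}$. \hfill $\Box$ \\

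An isotopy of $W$ may drag a wall many times around the axes. The next lemma allows us to reproduce such an isotopy inside a wedge. Let $\widetilde\Omega$ be the universal cover of $\Omega$.

\begin{lemma}\label{unfold}
Let $\ell\subset\widetilde\Omega$ be a lift of a slit $I\times\{\theta_0\}$, and let $C\subset\widetilde\Omega$ be compact. There is a rectangular map $j$ from a neighborhood of $\ell\cup C$ to $I\times\R$ which is injective on $\ell\cup C$ and equals $(\zeta,\theta-\theta_0)$ near $\ell$.
\end{lemma}

\noindent {\it Proof:} The lifted slits cut $\widetilde\Omega$ into strips $\R\times(\theta_-,\theta_+)$, and the dual graph is a tree. We may assume that $C$ is connected and meets $\ell$. For each of the finitely many slits $\ell'=I'\times\{\theta'\}$ met by $C$, take a band $[a,b]\times[\theta'-r,\theta'+r]$, where $[a,b]\subset I'$ contains $C\cap\ell'$ in its interior. In each strip adjacent to one of these slits, take the rectangle $[-R,R]\times[\theta_-+r,\theta_+-r]$, with an infinite $\theta_\pm$ replaced by $\pm R$. For small $r$ and large $R$ these bands and rectangles cover $C$, and they meet in the pattern of a tree.

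Number them $N_0,N_1,\ldots$ so that $N_0$ is the band across $\ell$ and, for $i\geq1$, the piece $N_i$ meets $E_i=\ell\cup N_0\cup\dots\cup N_{i-1}$ in a single segment $\sigma_i$. This segment has constant $\theta$, and it lies on just one earlier piece $N_{i'}$. Put $j=(\zeta,\theta-\theta_0)$ near $\ell\cup N_0$.

Suppose that $j$ is defined near $E_i$ and is injective on $E_i$. In a small neighborhood $O$ of $j(\sigma_i)$, the set $j(E_i)$ consists only of images of points of $N_{i'}$ close to $\sigma_i$. Near $\sigma_i$ we have $j=(k(\zeta),f(\theta))$. Keep the germs of $k$ and $f$ along $\sigma_i$, and extend them over $N_i$ with positive derivatives which decay so fast that $N_i$ is mapped into $O$. Within $O$, the images of $N_i$ and $N_{i'}$ lie on opposite sides of the line containing $j(\sigma_i)$. One of the two pieces is a band, and its image meets that line only in $j(\sigma_i)$. So $j$ is injective on $E_i\cup N_i$, and the induction continues. \hfill $\Box$ \\

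\begin{prop}\label{germ}
Every $\alpha\in\A(W)$ coincides near $Y$ with an element of $\A(U)$.
\end{prop}

\noindent {\it Proof:} By Proposition~\ref{connected} and Gray stability there is a compactly supported isotopy $\phi_\tau$ of $W$ with $\phi_0=\id$ and $\phi_1^*\xi_{std}=\ker\alpha$. Lift it to an isotopy $\widetilde\phi_\tau$ of $\widetilde\Omega\times J$, and lift a wall to $H=\ell\times J$. The isotopy is stationary near all points of $H$ outside a compact set. So there is a compact $C$ with $\widetilde\phi_\tau(H)\subset(\ell\cup C)\times J$ for all $\tau$.

Take $j$ from Lemma~\ref{unfold}, and let $\hat\jmath$ be its contact lift (\ref{rect}). The maps $\hat\jmath\circ\widetilde\phi_\tau$ are defined near $H$ and take values in $H\times\R$. They are local diffeomorphisms and are injective on $H$. They equal the inclusion for $\tau=0$, and also for all $\tau$ near the points of $H$ outside a compact set. By isotopy extension there is a compactly supported diffeomorphism $\psi$ of $H\times\R$ equal to $\hat\jmath\circ\widetilde\phi_1$ near $H$.

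Now identify $H\times\R$ with the wedge. Near $H$ we have $\psi^*\xi_{std}=\ker\alpha$. After multiplication by a positive function equal to 1 outside a compact set, the form $\psi^*\alpha_{std}$ equals $\alpha$ near $H$. Do this for one wall from each orbit and extend by $G$. \hfill $\Box$ \\

\subsection{Lifting families of germs}

Let $V$ be $U$ or $W$, and let $\eta_p$, $p\in P$, be a family in $\A(W)$. A {\em lift} over a subpolyhedron $A\subset P$ is a family $\alpha_p$, $p\in A$, in $\A(V)$ such that $\alpha_p=\eta_p$ near $Y$. The following is an instance of Weiss's principle that a microfibration with contractible fibers is a fibration \cite{we}. We include a proof, since we are dealing with germs rather than with points of a topological space.

\begin{prop}\label{lift}
Every lift over a subpolyhedron $A$, possibly empty, extends to a lift over $P$.
\end{prop}

\noindent {\it Proof:} First, a lift extends to a neighborhood of $A$. Let $\pi$ retract a neighborhood onto $A$, and let $C\subset W$ be a compact set outside which all the $\eta_p$ are standard. Take an invariant function $\rho$ with compact support in $V$ and equal to 1 near $Y\cap C$. The forms
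$$\alpha_p=\alpha_{\pi(p)}+\rho\,(\eta_p-\eta_{\pi(p)})$$
equal $\eta_p$ near $Y$. For $p$ close to $A$ they are joined to $\alpha_{\pi(p)}$ by segments of contact forms, so they lie in $\A(V)$.

Working one simplex at a time, we see that it is enough to prove the following claim for $m=0$. {\em If $P=[0,1]^k\times[0,1]^m$ and $\eta$ depends only on the first $k$ coordinates, then every lift over $\partial P$ extends to $P$.} We prove it for all $m$ by induction on $k$. For $k=0$ it says that the lifts of a single form make up a contractible space. This space is nonempty by Proposition~\ref{germ}, and so it is contractible by Lemma~\ref{free}.

For $k>0$ write $P=[0,1]\times Q$, with first coordinate $t$. By induction the given lift extends over any one slice $\{t\}\times Q$. By the first paragraph it then extends over all nearby slices. Hence there are numbers $0=t_0<\dots<t_N=1$ and lifts $F_i$ over $[t_{i-1},t_i]\times Q$, each agreeing with the given lift on $\partial P$. By the induction hypothesis with $m+1$ in place of $m$, the restrictions of $F_i$ and $F_{i+1}$ to $\{t_i\}\times Q$ are homotopic through lifts, relative to $\partial Q$.

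Introduce a further coordinate $\tau\in[1,N]$ on which $\eta$ does not depend. In the $(t,\tau)$-rectangle let $\Lambda$ be the staircase formed by the segments $[t_{i-1},t_i]\times\{i\}$ and $\{t_i\}\times[i,i+1]$. The $F_i$, the homotopies between them and the given lift together define a lift over
$$(\Lambda\times Q)\cup([0,1]\times[1,N]\times\partial Q).$$
Extend it to a neighborhood. This neighborhood contains the product of $Q$ with the graph of a continuous function $\tau(t)$ such that $\tau(0)=1$ and $\tau(1)=N$. Restriction to this product gives the required lift over $P$. \hfill $\Box$ \\

\begin{coro}\label{AW}
The space $\A(W)$ is contractible.
\end{coro}

\noindent {\it Proof:} Let $\eta_p$ be a family over $S^k$. Proposition~\ref{lift} with $V=U$ gives a family $\alpha_p$ in $\A(U)$ equal to $\eta_p$ near $Y$. The same proposition with $V=W$ and $P=S^k\times[0,1]$ gives a homotopy from $\eta_p$ to $\alpha_p$ in $\A(W)$. The family $\alpha_p$ contracts by Lemma~\ref{free}. \hfill $\Box$ \\

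\noindent {\it Proof of Theorem~\ref{R3}:} Let $\alpha_p$ be a family in $\A$ over a sphere. If $G$ is trivial we use (F4). If $G=D_1$, then Proposition~\ref{notwist}, Lemma~\ref{untwist} and Lemma~\ref{nbhd}(i) deform the family into $\A(W)$, where it contracts by Corollary~\ref{AW}.

In all other cases $G$ contains a nontrivial rotation about the $z$-axis. Along this axis $\alpha_p$ is therefore a multiple of $dz$, and the factor is positive because it equals 1 at infinity. By Lemma~\ref{nbhd}(i) we may assume that $\alpha_p=\alpha_{std}$ near the $z$-axis. For $G=C_n$ with $n$ finite, Corollary~\ref{AW} completes the proof.

Let $G=D_n$ with $2\leq n<\infty$. The open rays $z=0$, $\theta\in\frac{\pi}{n}\Z$, are real curves. We claim that $\tw(\alpha_p,\alpha_{std})=0$ along each of them. If $n=2$, the $x$-axis and the $y$-axis each consist of two rays. These are exchanged by $C_2$, so they have equal twisting. The sum of the two twistings is zero by Proposition~\ref{notwist}, and the claim follows.

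For general $n$, consider the substitution $(\zeta,\theta,s)\mapsto(\zeta,n\theta/2,2s/n)$. It identifies the quotients of the complement of the $z$-axis by $C_n$ and by $C_2$. It preserves $\alpha_{std}$ and commutes with $c$. So it turns $\alpha_p$ into a contact form $\alpha_p'$ on $\R^3$ which is compatible with $D_2$ and has the same twisting numbers. By Proposition~\ref{connected} for $C_n$, the form $\alpha_p$ is homotopic to $\alpha_{std}$ through $C_n$-invariant contact forms which are standard near the $z$-axis and at infinity. The substitution turns this into a homotopy from $\alpha_p'$ to $\alpha_{std}$. Hence $\alpha'_p$ is tight, and the case $n=2$ proves the claim. Now Lemma~\ref{untwist} and Lemma~\ref{nbhd}(i), with $Z=\Sigma$, deform the family into $\A(W)$, and Corollary~\ref{AW} applies.

Finally let $G$ be $C_\infty$ or $D_\infty$. Away from the $z$-axis, a member of the family has the form $\beta+ud\theta$, where $\beta$ and $u$ are defined on the half-plane $H=\{\theta=0\}$. They equal $d\zeta$ and $s$ outside a compact set. The contact condition says that $\omega=ud\beta+\beta\wedge du$ is an area form. For the vector field $X$ defined by $\iota_X\omega=\beta$, which directs the characteristic foliation, we have
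$$u\operatorname{div}_\omega X-du(X)=1 .$$
So each singular point in $H$ has the sign of $u$, and the leaves cross the boundary of the compact surface $N=\{u\leq0\}$ inwards.

We claim that $N$ is empty. The half-plane $H$ lies in one of the two discs $D$, $D'$ into which $K$ cuts the sphere $\{\operatorname{Im}w_2=0\}$, say in $D$. The leaves cross $K$ from $D$ to $D'$. A small perturbation makes the foliation of the sphere generic and preserves all these properties. If $N$ were nonempty it would contain a sink, since no leaf leaves it. There is no negative saddle in $D\setminus N$, so no edge of $T_-$ could enter $N$. As $T_-$ also has a vertex in $D'$, it would be disconnected, contrary to (F2).

Thus $u>0$ for every member of the family. Rescaling by $s/u$, we deform the family to one of the form $\beta_p+sd\theta$. The condition $sd\beta+\beta\wedge ds>0$ is convex in $\beta$, and so is compatibility. The linear homotopy from $\beta_p$ to $d\zeta$ therefore contracts the family in $\A$. \hfill $\Box$

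\end{document}
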